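\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{font=\normalfont}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\RD}{\mathsf{R}}
\newcommand{\LD}{\mathsf{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cH}{\mathcal{H}}
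\newcommand{\red}{\mathrm{red}}
\newcommand{\ltensor}{\otimes^{\mathsf{L}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title{Comparing the derived categories of a noetherian algebraic stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $X$ be a noetherian algebraic stack whose points of characteristic $0$ have affine stabilizers. We determine exactly when $\D(\QCoh(X))\to\Dqc(X)$ is an equivalence, with no separation hypothesis on the diagonal and no bound on the cohomological dimension. Over $\F_p$, the answer involves only automorphism groups. In characteristic $0$, we show that the equivalence can hold for a stack that is not affine-pointed, and fail for a Cartier divisor on that stack.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}
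Let $X$ be a quasi-compact and quasi-separated algebraic stack, and let
\[
\Psi_X\colon \D(\QCoh(X))\to\Dqc(X)
\]
be the functor from the unbounded derived category of quasi-coherent sheaves to that of $\Orb_X$-modules with quasi-coherent cohomology. Suppose that $X$ has affine diagonal, or that it is noetherian and \emph{affine-pointed} (every morphism to $X$ from the spectrum of a field is affine). Then
\begin{enumerate}[label=(\alph*)]
\item $\Psi_X$ restricts to an equivalence $\Psi_X^+$ on bounded below complexes;
\item $\Psi_X$ is not full if a geometric stabilizer in positive characteristic contains $\Ga$; and
\item $\Psi_X$ is an equivalence if $X$ has finite cohomological dimension.
\end{enumerate}
Here (a) and (b) are due to Hall, Neeman and Rydh \cite[Thms.~C.1 \& 1.3]{HNR}. Statement (c) is Hall's theorem \cite[Thm.~8.1]{Hall}, and it covers noetherian $\Q$-stacks with quasi-affine diagonal. For stacks with affine diagonal, (b) is the only obstruction if all closed points have positive characteristic (\cite[Thm.~1.12]{AHHR} and \cite[Thm.~1.2]{HNR}). Stefanich \cite{Ste} proved the same for all noetherian stacks with affine diagonal.

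In this article we remove the separation hypotheses for noetherian stacks. Two further obstructions then appear. Say that $X$ \emph{has acyclic injectives} if $\RD^iq_*E=0$ for all $i>0$, all smooth morphisms $q\colon V\to X$ with $V$ affine, and all injective objects $E$ of $\QCoh(V)$. Write $G_x$ for the geometric stabilizer of a point $x$.

\begin{maintheorem}\label{MT:criterion}
Let $X$ be a noetherian algebraic stack. If $\Psi_X$ is full or essentially surjective, then
\begin{enumerate}
\item\label{C:inj} $X$ has acyclic injectives;
\item\label{C:torus} $(G_x)^0_\red$ is a torus for every point $x$ of positive characteristic; and
\item\label{C:dvr} if $D$ is a discrete valuation ring of characteristic $p>0$, then no automorphism of order $p$ of a morphism $\spec D\to X$ is trivial at the generic point.
\end{enumerate}
Conversely, suppose that the points of $X$ of characteristic $0$ have affine stabilizers. If \eqref{C:inj}--\eqref{C:dvr} hold, then $\Psi_X$ is an equivalence.
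\end{maintheorem}

Condition \eqref{C:inj} holds if $X$ is affine-pointed, and \eqref{C:dvr} holds if the diagonal is separated. For separated diagonal, the converse can also be deduced from Proposition \ref{P:bounded} and Stefanich's bound on products in $\Dqc(X)$ \cite[\S1]{Ste}. In equal characteristic, the theorem takes the following form.

\begin{corollary*}
Let $X$ be a noetherian algebraic stack.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is defined over $\F_p$, then $\Psi_X$ is an equivalence if and only if \eqref{C:torus} and \eqref{C:dvr} hold.
\item If $X$ is defined over $\Q$ and has affine stabilizers, then $\Psi_X$ is an equivalence if and only if $\D^b(\Coh(X))\to\D^b_{\Coh}(X)$ is. This is so when the closed points have reductive stabilizers.
\end{enumerate}
\end{corollary*}

Condition \eqref{C:dvr} fails for some smooth Deligne--Mumford stacks (Example \ref{E:wild}). One might hope to replace \eqref{C:inj} by affine-pointedness, or by a condition on the stabilizers. Neither is possible.

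\begin{maintheorem}\label{MT:example}
Let $k$ be an algebraically closed field of characteristic $0$. There is a normal algebraic stack $X$ of finite type over $k$, with separated diagonal and affine stabilizers, and an effective Cartier divisor $Y\subset X$ such that
\begin{enumerate}
\item $\Psi_X$ is an equivalence, although $X$ is not affine-pointed; and
\item $\Psi_Y$ is neither full nor essentially surjective, and $\D^b(\Coh(Y))\to\D^b_{\Coh}(Y)$ is not an equivalence.
\end{enumerate}
\end{maintheorem}

So Theorem \ref{MT:criterion} is stronger than the noetherian case of (c) even in characteristic $0$. Also, the quasi-affine diagonal in \cite[Thm.~B]{Hall} cannot be weakened to affine stabilizers (compare \cite[Qstn.~1.8]{HR19}).

Two questions are left open. We do not know whether \eqref{C:inj}--\eqref{C:dvr} suffice when there are non-affine stabilizers in characteristic $0$. We also do not know whether every smooth stack with affine stabilizers has acyclic injectives.

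The converse in Theorem \ref{MT:criterion} is proved in \S\ref{S:sufficient} by noetherian induction. In characteristic $0$ we use Hall's results on descendable morphisms. Elsewhere we complete $X$ along a stratum, using the local structure theorems of \cite{AHR,AHHR}. Necessity is proved in \S\ref{S:necessary}. The key step is a lifting property for cohomology classes that is uniform in the coefficients. It comes from a diagonal argument modelled on Neeman's treatment of $B\Ga$ \cite{Nee}. Theorem \ref{MT:example} is proved in \S\ref{S:example}, by applying Artin's contraction theorem to a groupoid.

\section{Acyclic injectives}
We use the conventions of \cite{Stacks} for stacks, so noetherian includes quasi-separated. We use those of \cite{HR17} for derived categories, and $\Ext$ groups are computed in $\Dqc(X)$. The following facts are used freely.

The functor $\Psi_X$ is $t$-exact and conservative, and has a left $t$-exact right adjoint $\Phi_X$. The category $\Dqc(X)$ is left complete \cite[Apps.~A \& B]{HNR}. If $f$ is concentrated (for example, a representable morphism of noetherian stacks), then $\RD f_*$ has finite amplitude and satisfies flat base change and the projection formula \cite[Thm.~2.6 \& Cor.~4.12]{HR17}. If $X$ is noetherian and $P\in\D^-_{\Coh}(X)$, then $\Ext^i(P,-)$ commutes with filtered colimits of quasi-coherent sheaves and with homotopy colimits of uniformly bounded below sequences.

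Until \S\ref{S:example}, $X$ is a noetherian algebraic stack and $q\colon V\to X$ is a smooth surjection from an affine scheme.

\begin{proposition}\label{P:bounded}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ has acyclic injectives;
\item for the given $q$, we have $\RD^iq_*E=0$ for all $i>0$ and all injective $E$;
\item $\Psi_X^+$ is an equivalence;
\item $\D^b(\Coh(X))\to\D^b_{\Coh}(X)$ is an equivalence;
\item $\Ext^i(F,I)=0$ for all $i>0$, all $F\in\Coh(X)$, and all injective $I\in\QCoh(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $I=q_*E=\RD q_*E$, which is injective. For $M\in\D(\QCoh(X))$, both $\Hom(M,I)$ and $\Hom(\Psi_XM,I)$ equal $\Hom(q^*\cH^0(M),E)$. So the unit $I\to\Phi_X\Psi_XI$ is an isomorphism. Every quasi-coherent sheaf embeds in such an $I$, so every bounded below complex has a bounded below resolution by them. By brutal truncation and left $t$-exactness, the unit is an isomorphism on $\D^+(\QCoh(X))$. The image of $\Psi^+_X$ therefore contains $\Dqc^b(X)$. So the counit is an isomorphism on $\Dqc^b(X)$, and hence on $\Dqc^+(X)$. This proves (iii).

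Since $\D^b(\Coh(X))\simeq\D^b_{\Coh}(\QCoh(X))$, (iii) implies (iv). Writing $I$ as the union of its coherent subsheaves shows that (iv) implies (v).

Assume (v). Let $q'$ be any smooth morphism from an affine scheme to $X$, and let $E$ be injective on its source. For $F$ coherent and $i>0$, the groups $\Ext^i(F,q'_*E)$ and $\Ext^i(F,\RD q'_*E)$ vanish, by (v) and by adjunction. So $\Ext^i(F,\tau^{>0}\RD q'_*E)=0$. If $i>0$ were least with $\RD^iq'_*E\neq0$, this group would be $\Hom(F,\RD^iq'_*E)$, which is non-zero for some $F$. This proves (i).
\end{proof}

\begin{example}\label{E:matlis}
An injective module on $V$ is a direct sum of injective hulls $E(v)$ of residue fields, so it suffices to check (ii) for these. Each $E(v)$ is a union of iterated extensions of $\kappa(v)$. So $\RD^iq_*E(v)=0$ for $i>0$ whenever $\spec\kappa(v)\to X$ is affine. In particular, affine-pointed stacks have acyclic injectives.
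\end{example}

\begin{example}\label{E:open}
If $X$ has acyclic injectives, then so does every open substack. So does $X_\Q$, because $X_\Q\to X$ is affine and an injective module on $V_\Q$ is injective on $V$.
\end{example}

\begin{lemma}\label{L:semiabelian}
Suppose that $X$ has acyclic injectives. If $(G_x)^0_\red$ is a semi-abelian variety, then it is a torus.
\end{lemma}
\begin{proof}
Let $Z$ be the reduced closure of $x$. Let $X_n$ be the limit of the non-empty open substacks of the $n$th infinitesimal neighbourhood of $Z$, so that $X_0$ is the residual gerbe at $x$. Let $T$ be the maximal torus of $(G_x)^0_\red$. Over a finite extension of the residue field, we obtain a proper, representable and syntomic morphism $f_0\colon W_0=BT\to X_0$. Its cotangent complex has amplitude $[-1,0]$, and $W_0$ has cohomological dimension $0$. So the obstruction groups $\Ext^2$ of \cite[Thm.~1.4]{Ols} vanish, and $f_0$ deforms to compatible flat and proper morphisms $f_n\colon W_n\to X_n$.

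Let $v$ be a generic point of $q^{-1}(Z)$, and let $(S,\mathfrak m)$ be the completed local ring of $V$ at $v$. Put $S_n=S/\mathfrak m^{n+1}$, and let $q_n\colon\spec S_n\to X_n$ be the induced morphism. The complexes $\RD\Gamma(W_n\times_{X_n}\spec S_n,\Orb)$ are the reductions of a bounded complex $P$ of finite free $S$-modules in degrees $\geq0$. Let $E_n\subseteq E(v)$ be the submodule killed by $\mathfrak m^{n+1}$. Then
\[
\HH^i(P\otimes_SE(v))=\varinjlim_n\Gamma(W_n,f_n^*\RD^iq_{n*}E_n).
\]
The sheaf $\RD^iq_{n*}E_n$ is the restriction of $\RD^iq_*E_n$ to $X_n$, and $\varinjlim\RD^iq_*E_n=\RD^iq_*E(v)$. So the displayed group vanishes for $i>0$.

By Matlis duality, $\Hom_S(P,S)$ is a finite free resolution of a module $Q$. The unit $S\to P$ is non-zero on $\HH^0$ modulo $\mathfrak m$, so $Q$ surjects onto $S$. Counting lengths at a minimal prime gives $\chi(P)>0$.

But $\chi(P)$ is a multiple of $\chi(G_x/T,\Orb)$. Filter $\Orb_{G_x/T}$ by the powers of its nilradical. On each component, the graded pieces are vector bundles on the abelian variety $(G_x)^0_\red/T$ associated to representations of $T$. These are sums of algebraically trivial line bundles. Their Euler characteristic is $0$ unless the abelian variety is a point.
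\end{proof}

\section{Proof of Theorem \ref{MT:criterion}: sufficiency}\label{S:sufficient}
We need three results about a noetherian stack $Y$.
\begin{enumerate}[label=(H\arabic*)]
\item If the stabilizers of $Y$ are affine, and linearly reductive at points of positive characteristic, then $Y$ has finite cohomological dimension \cite[Thm.~2.1]{HR15}.
\item If $Y$ has finite cohomological dimension and $\Psi_Y^+$ is an equivalence, then so is $\Psi_Y$ \cite[Thm.~7.1, Prop.~6.11 \& Thm.~4.9]{Hall}.
\item If $Y$ has affine diagonal, $Y'\to Y$ is finite and faithfully flat, and products are exact in $\QCoh(Y')$, then $\Psi_Y$ is an equivalence \cite[Ex.~3.11 \& Cor.~4.10]{Hall}.
\end{enumerate}
Call $M\in\Dqc(X)$ \emph{convergent} if the counit $\Psi_X\Phi_XM\to M$ is an isomorphism. The convergent objects form a triangulated subcategory.

\begin{lemma}\label{L:push}
Let $g\colon Y\to X$ be a flat and concentrated morphism of noetherian stacks. If $\Psi_Y$ and $\Psi_X^+$ are equivalences, then $\RD g_*N$ is convergent for all $N\in\Dqc(Y)$.
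\end{lemma}
\begin{proof}
Since $g^*$ commutes with $\Psi$, we have $\Phi_X\RD g_*\simeq\RD g_{\QCoh,*}\Phi_Y$. As $\Phi_X$ is $t$-exact on $\Dqc^+(X)$, the functor $g_{\QCoh,*}$ has finite cohomological dimension. So $\Phi_X\RD g_*$ has finite amplitude on unbounded complexes \cite[Tag 07K7]{Stacks}. Thus $\Psi_X\Phi_X\RD g_*\to\RD g_*$ is a morphism of functors of finite amplitude. It is an isomorphism on $\Dqc^+(Y)$, and therefore on $\Dqc(Y)$.
\end{proof}

For the rest of this section, $X$ has affine stabilizers. Let $x$ be a point such that $H=(G_x)^0_\red$ is linearly reductive. Over a finite extension of the residue field, there is a finite syntomic morphism from $BH$ to the residual gerbe at $x$. By \cite[Thm.~1.4]{AHHR}, it is the restriction of a syntomic morphism
\begin{equation}\label{eq:chart}
f\colon W\to X,
\end{equation}
where $W$ is the quotient of an affine scheme by $\mathrm{GL}_n$. Let $w\in W$ be the point over $x$. If $H$ is a torus, then by \cite[Thm.~1.6]{AHHR} we may take $W=[\spec A/T]$ with $T=\Gm^r$. Then $w$ is fixed by $T$, so each neighbourhood of $w$ contains one that is obtained by inverting an element of $B=A^T$.

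\begin{lemma}\label{L:local}
If $(G_x)^0_\red$ is linearly reductive, then $x$ has an affine-pointed open neighbourhood. The set of points at which $(G_x)^0_\red$ is a torus is open.
\end{lemma}
\begin{proof}
Shrink $W$ around $w$ so that the fibres of $f$ are Deligne--Mumford stacks of dimension $0$. Let $y\colon\spec k\to X$ be a point. The fibre $W_y$ has a finite \'etale cover by an artinian scheme, and this scheme is affine over $W$ because $W$ has affine diagonal. By Chevalley's theorem, the representable morphism $W_y\to W$ is affine. So $y$ is affine over the open substack $f(W)$.

The homomorphisms of stabilizers induced by $f$ have finite kernel and image of finite index. This gives the second claim.
\end{proof}

\begin{proposition}\label{P:completion}
Suppose that $X$ satisfies \eqref{C:dvr}. Let $Z\subseteq X$ be a reduced closed substack, and let $x$ be a generic point of $Z$ such that $(G_x)^0_\red$ is a torus. Then there is an open neighbourhood $U$ of $x$ and a flat concentrated morphism $g\colon\hat X\to U$ of noetherian stacks such that
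\begin{enumerate}[label=(\roman*)]
\item $g$ is an isomorphism over every infinitesimal neighbourhood of $Z\cap U$; and
\item $\Psi_{\hat X}$ is an equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: shrinking.} Shrink $X$ so that $Z$ is a gerbe over an integral affine scheme. Take $f\colon W=[\spec A/T]\to X$ as in \eqref{eq:chart}. It is finite and surjective over the generic gerbe of $Z$, and hence over the complement in $Z$ of the zero locus of a non-zero function. Lift the pullback of this function to $B$ and invert it, and remove the zero locus from $X$. We may now take $U=X$, and $f$ is finite and faithfully flat over every infinitesimal neighbourhood of $Z$.

\emph{Step 2: completing the groupoid.} Let $J\subseteq A$ define $f^{-1}(Z)$, and let $\hat B$ be the completion of $B$ along $J\cap B$. Put $\hat A=A\otimes_B\hat B$ and $\hat W=[\spec\hat A/T]$. All closed points of $\hat W$ lie over $Z$. By \cite[Thm.~1.6]{AHR}, $\hat W$ is coherently complete along the preimage of $Z$: its coherent sheaves are the compatible systems on the infinitesimal neighbourhoods. The same is true of every stack that is finite over $\hat W$. By Tannaka duality (\cite[Thm.~8.4]{HR19}; see \cite[\S1]{AHR}), morphisms from such a stack to a noetherian stack with quasi-affine diagonal are also given by compatible systems.

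Let $W_m$ be the $(m+1)$-fold fibre product of $W$ over $X$. It is representable over $BT^{m+1}$, so it has quasi-affine diagonal. Over the infinitesimal neighbourhoods of $Z$, the first projection $W_m\to W$ is finite and flat. This system algebraizes to a finite flat morphism $\hat W_m\to\hat W$.

By Tannaka duality, the $\hat W_m$ form a simplicial stack with a morphism to $W_\bullet$, and the permutations of the factors lift to $\hat W_m$. In particular, all projections $\hat W_m\to\hat W$ are finite and flat. The conditions for $\hat W_\bullet$ to be a groupoid say that certain morphisms of finite $\hat W$-stacks are isomorphisms. They hold because they hold on the infinitesimal neighbourhoods.

Pulling back along $\spec\hat A\to\hat W$ gives a flat groupoid $\hat R\rightrightarrows\spec\hat A$ of affine schemes, with projections of finite type. Let $\hat X$ be its quotient. It has affine diagonal, and $\hat W\to\hat X$ is finite and faithfully flat. The induced morphism $g\colon\hat X\to X$ is flat, since $\hat W\to X$ is, and it satisfies (i) by construction. Products of graded $\hat A$-modules are exact, so (H3) gives (ii).

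\emph{Step 3: $g$ is concentrated.} The relative inertia $I_g\to\hat X$ is of finite type. It is trivial at all closed points of $\hat X$, so it is unramified. By (H1), applied to $\hat X\times_XV$, it suffices to show that its geometric fibres have order prime to the characteristic.

Suppose not. Then there is a point $y\colon\spec L\to\hat X$, with $L$ algebraically closed of characteristic $p$, and an automorphism $\tau$ of $y$ of order $p$ with $g(\tau)=1$. After enlarging $L$, we may choose a valuation ring $D$ of $L$ such that $y$ extends to $\spec D$, with closed point over $Z$. Let $\mathcal C$ be the set of isomorphism classes of such extensions. It is permuted by $\tau$, and we claim that $\tau$ has a fixed point. (Compare the valuative criteria for inertia in \cite{AHLH}.)

Let $\nu\colon L^\times\to\Gamma$ be the valuation. Note that $\Gamma$ is a $\Q$-vector space. Lift $y$ to $a\in(\spec\hat A)(L)$. As $\hat W\to\hat X$ is finite, extending $y$ is the same as extending the image of $a$ in $\hat W$. So $\mathcal C$ is the set of $\mu\in T(L)/T(D)=\Gamma^r$ such that
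\[
\nu(h(a))+\langle\chi,\mu\rangle\geq0
\]
for all $h\in\hat A$ homogeneous of weight $\chi$, with strict inequality for $h\in J\hat A$. This is a convex set. The graph of $\tau$ consists of those $(\mu,\mu')\in\mathcal C^2$ that translate the point $\tau\in\hat R(L)$ into $\hat R(D)$. Since $\hat R$ is an affine scheme with an action of $T\times T$, the graph is convex for the same reason. Hence the barycentre of any orbit of $\tau$ is fixed.

So $\tau$ extends to an automorphism $\sigma$ of some extension $\spec D\to\hat X$ of $y$. Thus the point $(y,\tau)$ of the inertia stack of $\hat X$ specializes to a point over $Z$. That stack is noetherian, so we may take $D$ to be a discrete valuation ring instead. We have $\sigma^p=1$, as $\hat X$ has separated diagonal. Since $g(\sigma)$ is generically trivial, \eqref{C:dvr} gives $g(\sigma)=1$. So $\sigma$ is a section of the unramified group $I_g$ over $\spec D$, and it is trivial at the closed point. Hence $\sigma=1$, a contradiction.
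\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{MT:criterion}]
By \eqref{C:torus} and the hypothesis, all stabilizers are affine. By \eqref{C:inj}, $\Psi_X^+$ is an equivalence. As $\Psi_X$ is conservative, it suffices to show that every $M\in\Dqc(X)$ is convergent. We use noetherian induction on a reduced closed substack $Z$ on which the cohomology of $M$ is supported.

Let $x$ be a generic point of $Z$. We claim that there is an open neighbourhood $j\colon U\to X$ of $x$ and a flat concentrated morphism $g\colon Y\to U$, with $Y$ noetherian, such that $\Psi_Y$ is an equivalence and $g$ is an isomorphism over every infinitesimal neighbourhood of $Z\cap U$.

If $(G_x)^0_\red$ is a torus, this is Proposition \ref{P:completion}. Otherwise, by Lemma \ref{L:local} and \eqref{C:torus}, every specialization of $x$ has characteristic $0$. Let $U$ be the complement of the other components of $Z$, and let $Y=U_\Q$. Then $\Psi_Y$ is an equivalence by Example \ref{E:open}, (H1) and (H2). This proves the claim.

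The morphism $j^*M\to\RD g_*g^*j^*M$ is an isomorphism. Indeed, by finite amplitude and filtered colimits, this reduces to the case of a coherent sheaf on an infinitesimal neighbourhood of $Z\cap U$, where it is clear. By Lemma \ref{L:push}, $\RD j_*j^*M$ is convergent. The cone of $M\to\RD j_*j^*M$ is supported on $Z\setminus U$, so it is convergent by induction.
\end{proof}

\section{Proof of Theorem \ref{MT:criterion}: necessity}\label{S:necessary}
Until the end of the proof, we assume that $\Psi_X$ is full or essentially surjective. There is no hypothesis on the stabilizers.

\begin{lemma}\label{L:efface}
Let $F\in\Coh(X)$ and $M\in\D^{<0}(\QCoh(X))$. Every morphism $\alpha\colon F\to\Psi_XM$ is killed by a surjection $F'\to F$ of coherent sheaves. Moreover, $X$ has acyclic injectives.
\end{lemma}
\begin{proof}
Under either assumption, the fibre of $\alpha$ is represented by a complex $P$ of quasi-coherent sheaves. The morphism $\cH^0(P)\to F$ is surjective. Take for $F'$ a large coherent subsheaf of $\ker(P^0\to P^1)$.

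Let $I\in\QCoh(X)$ be injective. Then $\Ext^1(F,I)=0$, because extensions of quasi-coherent sheaves are quasi-coherent. For $i\geq2$, a class in $\Ext^i(F,I)$ comes from $\Ext^{i-1}(\ker(F'\to F),I)$ for some $F'$. So it vanishes by induction, and Proposition \ref{P:bounded} applies.
\end{proof}

Let $K$ be the fibre of $\Orb_X\to\RD q_*\Orb_V$. Write it as the homotopy colimit of complexes $K_s\in\D^b_{\Coh}(X)$, as in Lemma \ref{L:approx}. The morphisms $K_s\to\Orb_X$ vanish after pullback to $V$, and hence after pullback to the spectrum of any field.

\begin{proposition}\label{P:uniform}
Let $d\geq0$. The following holds for all sufficiently large $n$. If $h\colon Y\to X$ is a morphism of noetherian stacks, $M\in\QCoh(Y)$, and $\RD^ih_*M=0$ for $i>d$, then
\[
\HH^n\bigl(Y,\tau^{\geq0}(\LD h^*K_{2n}\ltensor M)\bigr)\to\HH^n(Y,M)
\]
is surjective.
\end{proposition}
\begin{proof}
There is a natural morphism
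\[
\tau^{\geq0}(K_{2n}\ltensor\RD h_*M)\to\RD h_*\tau^{\geq0}(\LD h^*K_{2n}\ltensor M).
\]
So it suffices to treat $Y=X$, allowing any $M\in\Dqc^{[0,d]}(X)$. Suppose that for infinitely many $n>d$ there is such an $M_n$ and a class $\alpha_n\in\HH^n(X,M_n)$ that is not in the image.

The object $\bigoplus_nM_n[n]$ is concentrated in negative degrees, and lies in the image of $\Psi_X$ because each summand does. By left completeness, it is also the product of the $M_n[n]$. By Lemma \ref{L:efface}, a single surjection $F\to\Orb_X$ kills every $\alpha_n$. Let $N$ be its kernel and $\beta\in\HH^1(X,N)$ its class. Then $\alpha_n$ is the image of $\beta$ under some morphism $\gamma_n\colon N\to M_n[n-1]$.

Since $\HH^1(V,q^*N)=0$, the class $\beta$ lifts to
\[
\HH^1(X,K\ltensor N)=\varinjlim_s\HH^1\bigl(X,\tau^{\geq1}(K_s\ltensor N)\bigr).
\]
Choose a lift $\beta_0$ at a stage $s$. We construct lifts
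\[
\beta_r\in\HH^1\bigl(X,\tau^{\geq1-r}(K_{s+r}\ltensor N)\bigr)
\]
of $\beta$ for all $r\geq0$. The obstruction to lifting $\beta_r$ to $\tau^{\geq-r}$ lies in $\HH^{r+2}(X,\cH^{-r}(K_{s+r}\ltensor N))$. By Lemma \ref{L:approx}, it vanishes at the stage $s+r+1$. This gives $\beta_{r+1}$.

Now $\gamma_n$ carries $\beta_n$ to a lift of $\alpha_n$ in $\HH^n(X,\tau^{\geq0}(K_{s+n}\ltensor M_n))$. For $n\geq s$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{C:inj}--\eqref{C:dvr}]
Condition \eqref{C:inj} is part of Lemma \ref{L:efface}.

For \eqref{C:torus}, suppose that $G_x$ contains $\Ga$ over an algebraically closed field $k$ of characteristic $p$. We get a representable morphism $h\colon B\Ga\to X$. Let $n$ be large and put $P=\tau^{\geq0}\LD h^*K_{2n}$. By Proposition \ref{P:uniform}, $\psi\colon P\to k$ is surjective on $\HH^n(B\Ga,-)$. We may represent $\psi$ by a morphism of bounded complexes of finite-dimensional representations. It is zero on cohomology.

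Representations of $\Ga$ are the modules over $k[u_0,u_1,\dots]/(u_0^p,u_1^p,\dots)$ in which each vector is killed by almost all $u_j$. Choose $j$ so that $u_j$ kills $P$, and let $S=k[u_j]/(u_j^p)$. Then $\psi$ restricts to zero in $\D(S)$, so the restriction map
\[
\HH^n(B\Ga,k)\to\Ext^n_S(k,k)=k
\]
is zero. But this map is surjective: letting the other $u_i$ act by zero gives an exact section of the restriction functor. So $G_x$ does not contain $\Ga$. Then $(G_x)^0_\red$ is semi-abelian \cite[Lem.~4.1]{HNR}, and it is a torus by Lemma \ref{L:semiabelian}.

For \eqref{C:dvr}, suppose that $\xi\colon\spec D\to X$ has an automorphism of order $p$ that is generically trivial. We may assume that $D$ is complete, with uniformizer $\varpi$ and fraction field $L$. We have a homomorphism from $(\Z/p)_D$ to the group algebraic space $G$ of automorphisms of $\xi$. We first factor it through a finite flat group scheme $N$ such that $N_L=\Z/p$ and $N\to G$ is a monomorphism on the closed fibre.

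If the homomorphism is non-trivial on the closed fibre, take $N=\Z/p$. Otherwise it factors through the henselization $G^h$ of $G$ at the identity of the closed fibre. Let $N\subseteq G^h$ be the schematic image, which is finite and flat over $D$. As $G^h$ is affine, the $p$ distinct sections are generically distinct in $N$, so $N_L=\Z/p$. Multiplication maps the finite local scheme $N\times_DN$ to $G^h$, and into $N$ by schematic density. The same applies to inversion. So $N$ is as required.

We obtain $h\colon B_DN\to X$. Its closed fibre is representable over $X$, so there is a $d$ with $\RD^ih_*(\Orb/\varpi^m)=0$ for all $i>d$ and all $m$. Fix $n$ as in Proposition \ref{P:uniform}. The generic fibre of $h$ factors through $\spec L$, so $\LD h^*K_{2n}\to\Orb$ is killed by some $\varpi^b$. Therefore $\varpi^b$ kills $\HH^n(B_DN,\Orb/\varpi^m)$ for every $m$. By Krull's intersection theorem, it kills the finitely generated $D$-module $\HH^n(B_DN,\Orb)$. But the generic fibre of this module is $\HH^n(\Z/p,L)\neq0$.
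\end{proof}

\begin{proof}[Proof of the Corollary in \S\ref{S:intro}]
Over $\F_p$, condition \eqref{C:torus} implies \eqref{C:inj}, by Lemma \ref{L:local} and Example \ref{E:matlis}. Over $\Q$, conditions \eqref{C:torus} and \eqref{C:dvr} are vacuous, and we apply Proposition \ref{P:bounded}. The last claim follows from Lemma \ref{L:local}.
\end{proof}

\begin{example}\label{E:wild}
Over $\A^1_{\F_p}$, divide the constant group $\Z/p$ by the open subgroup that consists of the identity section and all fibres away from the origin. Let $G$ be the quotient, a non-separated \'etale group scheme. Then $BG$ is a smooth Deligne--Mumford stack, and it is affine-pointed by Lemma \ref{L:local}. It satisfies \eqref{C:inj} and \eqref{C:torus} but not \eqref{C:dvr}, so $\Psi_{BG}$ is not full. Thus a separation hypothesis is needed in \cite[Rem.~8.2]{Hall}.
\end{example}

\section{Proof of Theorem \ref{MT:example}}\label{S:example}
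We construct a smooth groupoid on the total space of a negative vector bundle over a curve, and then contract the zero section. The groupoid is a dilatation, in the manner of N\'eron blow-ups of group schemes.

\subsection*{The vector bundle}
Let $C$ be a smooth projective curve of genus $g\geq3$, with canonical bundle $\omega$. Let $\Lambda$ be a line bundle of degree $1$ with no non-zero sections, and put $\Theta=\omega\otimes\Lambda^{-1}$. Choose non-split extensions
\[
0\to\Orb_C\to\mathcal F\to\Lambda\to0,\qquad 0\to\Orb_C\to\mathcal U\to\Orb_C\to0,
\]
and let $\eta\in\HH^1(C,\Orb_C)$ be the class of the second. Put
\[
B=\spec_C\Sym\mathcal F,\qquad Q=\spec_C\Sym\bigl(\Lambda\oplus(\Theta\otimes\mathcal U)\bigr),\qquad V'=B\times_CQ.
\]
Locally on $C$, we choose an \'etale coordinate $c$ and frames $(z,b)$ of $\mathcal F$, $\lambda$ of $\Lambda$, and $(\theta,y)$ of $\Theta\otimes\mathcal U$. Here $z$ is the image of $1\in\Orb_C$, $b$ lifts $\lambda$, $\theta$ is the frame of $\Theta$ with $\lambda\otimes\theta=dc$, and $y$ lifts $\theta$. We regard all of these as functions on $V'$. The function $z$ is globally defined, and $z\colon B\to\A^1$ is smooth.

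The commutative group $H=\Gm^2\times\Ga$ acts on $Q$ by
\[
(\alpha_1,\alpha_2,u)\cdot(\lambda,\theta,y)=(\alpha_1\lambda,\ \alpha_2\theta,\ \alpha_2(y+u\theta)).
\]
The open subset $Q^\circ=\{\lambda\theta\neq0\}$ is an $H$-torsor over $C$, and $Q$ is the associated bundle with fibre $\A^3$. Put $V^\circ=B\times_CQ^\circ$.

Every non-zero quotient bundle of $\mathcal F$ has positive degree, so $\mathcal F$ is ample \cite[Thm.~2.4]{Har}. So are $\Lambda$ and $\Theta\otimes\mathcal U$. Hence $V=\spec\Gamma(V',\Orb)$ is a normal variety, and $\pi\colon V'\to V$ is proper with $\pi_*\Orb=\Orb$. It contracts the zero section $C$ to a point $o$ and is an isomorphism elsewhere.

\subsection*{The groupoid}
Let $R_0$ classify triples $(v,\beta',\iota)$. Here $v=(\beta,e)\in B\times_CQ$, the point $\beta'\in B$ satisfies $z(\beta')=z(\beta)$, and $\iota$ is an isomorphism between the fibres of the torsor $Q^\circ$ at the images $c$, $c'$ of $\beta$, $\beta'$ in $C$. This is a smooth groupoid on $V'$, with source $s=v$ and target $t=(\beta',\iota(e))$. The divisors $\lambda=0$ and $\theta=0$ are invariant. Over $V^\circ$, it is the groupoid $V^\circ\times_{\A^1}V^\circ$.

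Let $\mathcal I_B,\mathcal I_C\subseteq\Orb_{R_0}$ be the ideals of the loci $\beta'=\beta$ and $c'=c$. Define
\[
R'=\spec_{R_0}\Orb_{R_0}\bigl[\mathcal I_B/\lambda,\ \mathcal I_C/\lambda\theta\bigr].
\]
Away from $c'=c$, this is the open subset $\lambda\theta\neq0$ of $R_0$. Near $c'=c$, the morphism $(v,c'-c,b'-b)\colon R_0\to V'\times\A^2$ is smooth, and $R'$ is its pullback along
\[
(v,a_1,a_2)\mapsto(v,\ \lambda\theta a_1,\ \lambda a_2).
\]
So $s\colon R'\to V'$ is smooth.

Consider an arrow of $R_0$ with values in a scheme on which $\lambda\theta$ is a non-zero-divisor. It lifts to $R'$ if and only if $\beta'=\beta$ modulo $\lambda$ and $c'=c$ modulo $\lambda\theta$, and the lift is unique. These conditions hold for identities, and are stable under inversion and composition. So $R'\rightrightarrows V'$ is a smooth groupoid. It is affine over $V'\times V'$, and the zero section $C$ is invariant.

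\begin{lemma}\label{L:trivial}
Let $G$ be the affine variety $\A^2\times H$. The morphism $s\colon R'\to V'$ becomes isomorphic to $V'\times G\to V'$ after formal completion along $C\subset V'$.
\end{lemma}
\begin{proof}
Let $P=\spec_C\Sym(\mathcal F\oplus\Lambda)$ be the subvariety $\theta=y=0$ of $V'$. We prove the stronger statement in which we complete along $P$.

The function $y$ plays no part in the definition of $s\colon R'\to V'$. So this family is pulled back from a smooth family over $V^\flat=\spec_C\Sym(\mathcal F\oplus\Lambda\oplus\Theta)$, in which $P$ is the divisor $\theta=0$.

Over $P$ we have $c'=c$, so $\iota$ is an element of $H$. The functions $a_1=(c'-c)/\lambda\theta$ and $a_2=(b'-b)/\lambda$ are independent of the local choices there. For $a_1$, this is because $\lambda\otimes\theta=dc$. For $a_2$, a change of frame replaces $(\lambda,b)$ by $(f\lambda,fb+hz)$, with $f$ and $h$ functions on $C$. This changes $a_2$ by a multiple of $(c'-c)/\lambda=\theta a_1$. So $(a_1,a_2,\iota)$ identifies the family over $P$ with $P\times G$.

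We extend the projection to $G$ over the infinitesimal neighbourhoods of $P$ in $V'$. By flatness, any extension is a trivialization. The $n$th obstruction lies in
\[
\HH^1\bigl(C,\Sym^n(\Theta\otimes\mathcal U)\otimes\Sym(\mathcal F\oplus\Lambda)\bigr)\otimes\Gamma(G,T_G).
\]
The sheaf on $C$ is filtered by the line bundles $\Theta^n\otimes\Lambda^j$ with $j\geq0$. For $n\geq2$, their degrees are at least $4g-6>2g-2$, so the group is zero.

For $n=1$, put $\mathcal M=\Theta\otimes\Sym(\mathcal F\oplus\Lambda)$. The obstruction is the image of the corresponding obstruction over $V^\flat$. So it suffices to show that $\HH^1(\mathcal M)\to\HH^1(\mathcal M\otimes\mathcal U)$ is zero, or equivalently that $\eta\colon\HH^0(\mathcal M)\to\HH^1(\mathcal M)$ is surjective.

Let $\mathcal M_j\subseteq\mathcal M$ be the part of degree at most $j$ in $b$ and $\lambda$. Then $\mathcal M_j/\mathcal M_{j-1}$ is a direct sum of copies of $\omega\otimes\Lambda^{j-1}$. This has no $\HH^1$ unless $j=1$; for $j=0$ we use $\HH^0(\Lambda)=0$. So $\HH^1(\mathcal M_1)\to\HH^1(\mathcal M)$ is surjective, and $\mathcal M_1\to\mathcal M_1/\mathcal M_0$ is surjective on $\HH^0$ and bijective on $\HH^1$. It remains to note that $\eta\colon\HH^0(\omega)\to\HH^1(\omega)$ is surjective, by Serre duality.
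\end{proof}

\subsection*{The contraction}
Artin's theorem \cite[Thm.~3.1]{Art} concerns the completion of an algebraic space of finite type over $k$ along a closed subset. It says that every formal modification with this source is the completion of a proper morphism of algebraic spaces of finite type that is an isomorphism away from the closed subset.

By Lemma \ref{L:trivial}, we may apply this to $R'$ and the completion of $V'\times G\to V\times G$ along $\{o\}\times G$. We obtain a proper surjection $\rho\colon R'\to R$. It contracts $s^{-1}(C)=C\times G$ to $G$, and the completion of $R$ along $G$ is that of $V\times G$. The space $R$ is separated because $R'$ is. By the theorem on formal functions, $\rho_*\Orb=\Orb$.

As $V$ is affine, $s$ and $t$ descend to morphisms $R\to V$. The morphism $s\colon R\to V$ is smooth, and $R'\simeq R\times_{s,V}V'$. Indeed, both claims hold away from $G$ and after completion along $G$.

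For the remaining structure we use the rigidity lemma. If $f$ is proper with $f_*\Orb=\Orb$, then a morphism to a separated algebraic space that contracts the fibres of $f$ factors uniquely through $f$. Consider the morphisms
\[
V'\to R,\qquad R'\to R,\qquad R'\times_{V'}R'\to R
\]
given by identity, inversion and composition, followed by $\rho$. Each sends the preimage of $C$ into the affine variety $G$, so it contracts every complete curve in that preimage. Hence the first two factor through $\pi$ and $\rho$. In particular, $t$ is smooth and $R'\simeq R\times_{t,V}V'$. So $R'\times_{V'}R'\to R\times_VR$ is a flat base change of $\pi$, and the third morphism factors through it. The groupoid axioms hold away from $o$, and hence everywhere.

Put $X=[V/R]$. It is normal and of finite type, with separated diagonal. The stabilizer at $o$ is closed in $G$, and the other stabilizers are stabilizers of $R'$. So all of them are affine. The function $z$ descends to $X$, and we let $Y$ be its divisor of zeros. The quotient of $V^\circ$ is an open substack $j\colon\A^1\to X$ with coordinate $z$.

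\begin{proof}[Proof of Theorem \ref{MT:example}]
The origin of $\A^1$ gives an open immersion $x\colon\spec k\to Y$. Its pullback to the affine presentation $\{z=0\}\subset V$ is $V^\circ_0=V^\circ\cap\{z=0\}$, which is affine over $C$.

The direct image of $\Orb_{V_0^\circ}$ on $C$ has a direct summand $\Lambda^{-1}\otimes\varinjlim_m\Sym^m\mathcal U$, spanned by the functions $\lambda^{-1}(y/\theta)^m$. This summand contains $\Lambda^{-1}$. The quotient is a union of iterated extensions of $\Lambda^{-1}$, so it has no non-zero sections. Hence the non-zero group $\HH^1(C,\Lambda^{-1})$ injects into $\HH^1(V_0^\circ,\Orb)$, and $\RD^1x_*k\neq0$.

So $X$ is not affine-pointed, and $Y$ does not have acyclic injectives. The claims about $Y$ follow from Lemma \ref{L:efface} and Proposition \ref{P:bounded}.

Let $q\colon V\to X$ be the presentation. By Theorem \ref{MT:criterion} and Example \ref{E:matlis}, it remains to show that $\RD^iq_*E(v)=0$ for all $i>0$ and $v\in V$. This holds if the fibre $s^{-1}(v)\subseteq R$ is affine. There are four cases.

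If $v=o$, the fibre is $G$.

If $v\neq o$ and $\lambda\theta$ vanishes at $v$, the fibre is affine over $C_{\kappa(v)}$ by way of $c'$. It maps to the single point $c$, so it is affine.

If $v\in V^\circ$ and $z(v)\neq0$, the fibre is a base change of a fibre of $z\colon V^\circ[1/z]\to\Gm$. As $z$ vanishes on $C$, the scheme $V'[1/z]=V[1/z]$ is affine. So is $V^\circ[1/z]$, being the complement of a Cartier divisor in it.

Finally, let $v\in V_0^\circ$. As a $k[z]$-module, $E(v)$ is injective and $z$-power torsion. So $\RD q_*E(v)$ is a direct sum of copies of $\RD j_*(k[z^{\pm1}]/k[z])$. The sections over $V$ of the $i$th cohomology sheaf of this complex are $\HH^i(V^\circ,\Orb[1/z]/\Orb)$. For $i>0$, we have $\HH^i(V^\circ,\Orb[1/z])=0$ because $V^\circ[1/z]$ is affine. We also have $\HH^{i+1}(V^\circ,\Orb)=0$, because $V^\circ$ is affine over a curve. This gives the required vanishing.
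\end{proof}

\appendix
\section{An approximation}
We record a refinement of \cite[Lem.~A.4]{Hall} that was used in \S\ref{S:necessary}.

\begin{lemma}\label{L:approx}
Let $q\colon V\to X$ be a smooth surjection from an affine scheme to a noetherian stack. Let $K$ be the fibre of $\Orb_X\to\RD q_*\Orb_V$.
\begin{enumerate}[label=(\roman*)]
\item The morphism $q^*K\to\Orb_V$ is zero, and $K\ltensor N\in\Dqc^{\geq1}(X)$ for all $N\in\QCoh(X)$.
\item $K$ is the homotopy colimit of a uniformly bounded sequence $K_s\in\D^b_{\Coh}(X)$ such that
\[
\cH^i(K_s\ltensor N)\to\cH^i(K_{s+1}\ltensor N)
\]
is zero for all $s$, all $i\leq0$, and all $N\in\QCoh(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $q^*\RD q_*\Orb_V$ is the direct image of the structure sheaf along $V\times_XV\to V$, which is flat and has a section. So it has finite Tor-amplitude in degrees $\geq0$, and it splits as $\Orb_V\oplus q^*K[1]$. Thus $q^*K$ is represented by a bounded complex of flat modules in degrees $\geq1$. This proves (i).

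The complex $K$ is bounded, with countably generated cohomology. So it is the homotopy colimit of a uniformly bounded sequence $K_s\in\D^b_{\Coh}(X)$ \cite[Lems.~A.3 \& A.4]{Hall}. Resolve $q^*K_s$ by finite free modules. A morphism from a finitely presented module to a flat module factors through a finite free module. Applying this in degrees $1,2,\dots$ in turn, we factor $q^*K_s\to q^*K$ through a bounded complex $P$ of finite free modules in degrees $\geq1$.

The morphism $P\to q^*K$ factors through some $q^*K_{s'}$. After increasing $s'$, the composite $q^*K_s\to P\to q^*K_{s'}$ is the transition morphism. Passing to a subsequence gives (ii).
\end{proof}

\end{document}
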